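\documentclass[abstract,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,fullpage,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{rrule}[theorem]{Reduction Rule}

\newcommand{\SSP}{\textsc{SSP}}
\newcommand{\SSPlong}{\textsc{Short Secluded Path}}
\newcommand{\F}{\mathcal F}
\newcommand{\dF}{\delta_{\F}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\fvs}{\mathrm{fvs}}
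\newcommand{\cost}{\operatorname{cost}}
\newcommand{\collapse}{\ensuremath{\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}}}

\title{A data reduction dichotomy for the short secluded $s$-$t$-path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \SSPlong{} problem asks whether a graph has an $s$-$t$-path with at most $k$~vertices and at most $\ell$~neighbors.
  In combination with $k+\ell$, the feedback vertex number is known to give a problem kernel of polynomial size, whereas treewidth presumably does not.
  We classify the problem with respect to the vertex deletion distance~$\dF$ to \emph{every} infinite minor-closed graph class~$\F$, in every combination with $k$ and~$\ell$.
  There are exactly two obstructions for the parameter $\dF+k+\ell$: double binary trees and a family of subdivided outerplanar graphs.
  If $\F$ misses a graph of each kind, then there is a problem kernel with $(\dF+1)\cdot(k+\ell)^{O(1)}$ vertices and edges.
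  For $\dF+\ell$, there is a polynomial-size kernel if $\F$ misses a path.
  All remaining cases are WK[1]-hard.
\end{abstract}

\paragraph{Keywords:} problem kernelization $\cdot$ structural parameters $\cdot$ graph minors $\cdot$ secluded paths $\cdot$ WK[1]-hardness

\section{Introduction}

A route through a network is exposed at each vertex that lies next to it.
Limiting both the length and the exposure of a route leads to the following NP-hard problem of Luckow and Fluschnik~\cite{LF}.

\begin{problem}[\SSPlong{} (\SSP)]\leavevmode\\
  \emph{Instance:} A graph $G=(V,E)$, vertices $s\ne t$ of~$G$, and integers $k\ge2$ and $\ell\ge0$.\\
  \emph{Question:} Does some $s$-$t$-path~$P$ satisfy $|V(P)|\le k$ and $|N(V(P))|\le\ell$?
\end{problem}

\noindent
We call such a path a \emph{solution}.
This work is about the graph structure that permits provably effective data reduction for \SSP.

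\paragraph{Problem kernels.}
A kernelization shrinks an instance in polynomial time to an equivalent one whose size is bounded in terms of a parameter.
Van Bevern, Fluschnik, and Tsidulko~\cite{BFT} determined, under standard assumptions, when \SSP{} has a polynomial-size kernel for four graph parameters and their combinations with $k$ and~$\ell$.
These are the vertex cover number~$\vc$, the feedback vertex number~$\fvs$, the treewidth~$\tw$, and the feedback edge number.
In particular, they obtained polynomial-size kernels for $\vc+\ell$ and $\fvs+k+\ell$, and excluded them for $\vc+k$, $\fvs+\ell$, and $\tw+k+\ell$.

\paragraph{Distance to a graph class.}
For a graph class~$\F$, let $\dF(G)$ be the least size of a vertex set~$X$ with $G-X\in\F$.
Taking for~$\F$ the edgeless graphs gives~$\vc$, and taking the forests gives~$\fvs$.
The larger the class, the smaller the parameter, and the stronger a kernel.
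The known results do not say whether any class beyond the forests still gives a polynomial-size kernel.
We answer this question for all minor-closed classes.

\begin{table}[t]
  \centering
  \caption{The classification of Theorem~\ref{thm:main} for infinite minor-closed classes~$\F$.
    Herein, ``kernel'' stands for a polynomial-size kernel and ``hard'' for WK[1]-hardness.}
  \label{tab:results}
  \begin{tabular}{p{0.27\textwidth}p{0.3\textwidth}ccc}
    \toprule
    $\F$ contains & examples & $\dF$, $\dF+k$ & $\dF+\ell$ & $\dF+k+\ell$\\
    \midrule
    not all paths & edgeless, bounded treedepth & hard & kernel & kernel\\[2pt]
    all paths, but neither all~$D_h$ nor all~$S_h$ & forests, outerplanar, $K_{2,r}$-minor-free, bounded pathwidth & hard & hard & kernel\\[2pt]
    all $D_h$ or all $S_h$ & treewidth at most two, planar & hard & hard & hard\\
    \bottomrule
  \end{tabular}
\end{table}

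\subsection{Our contributions}

The answer is given by two graph families, which are illustrated in Figure~\ref{fig:obstructions}.

\begin{definition}[the graphs $D_h$ and $S_h$]
  \label{def:DS}
  Each of the following graphs has two \emph{ends}.
  The graph $D_0=S_0$ is a single vertex, which serves as both ends.
  To obtain~$D_{h+1}$, take two disjoint copies of~$D_h$ with ends $u,v$ and $u',v'$, and add new ends $a,b$ and the edges $au,au',vb,v'b$.
  To obtain~$S_{h+1}$, take two disjoint copies of~$S_h$ with ends $u,v$ and $u',v'$, and add new ends $a,b$, a vertex~$z$, and the edges $au,vu',v'b,az,zb$.
  We call $z$ the \emph{shunt} of~$S_{h+1}$.
\end{definition}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.75,v/.style={circle,fill,inner sep=1.5pt},z/.style={circle,draw,fill=white,inner sep=1.5pt}]
    \node[v,label=left:$a$] (a) at (0,0) {};
    \node[v,label=right:$b$] (b) at (4,0) {};
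    \foreach \i/\y in {1/0.8,2/-0.8}{
      \node[v] (u\i) at (1,\y) {};
      \node[v] (v\i) at (3,\y) {};
      \node[v] (m\i) at (2,\y+0.4) {};
      \node[v] (n\i) at (2,\y-0.4) {};
      \draw (a)--(u\i)--(m\i)--(v\i)--(b) (u\i)--(n\i)--(v\i);
    }
    \begin{scope}[xshift=7cm,yshift=-1.1cm]
      \foreach \i in {0,...,9} \node[v] (p\i) at (0.9*\i,0) {};
      \node[left] at (p0) {$a$};
      \node[right] at (p9) {$b$};
      \node[z] (z1) at (2.25,0.65) {};
      \node[z] (z2) at (5.85,0.65) {};
      \node[z] (z0) at (4.05,2.2) {};
      \draw (p0)--(p9) (p1)--(z1)--(p4) (p5)--(z2)--(p8) (p0)--(z0)--(p9);
    \end{scope}
  \end{tikzpicture}
  \caption{The graphs $D_2$ (left) and $S_2$ (right). Shunts are white.}
  \label{fig:obstructions}
\end{figure}

\noindent
Our main result, summarized in Table~\ref{tab:results}, only needs closure under topological minors.

\begin{theorem}
  \label{thm:main}
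  Let $\F$ be an infinite graph class that is closed under topological minors.
  \begin{enumerate}[(i)]
  \item If $D_h\notin\F$ and $S_h\notin\F$ for some~$h$, then \SSP{} has a problem kernel with $(\dF+1)\cdot(k+\ell)^{O(1)}$ vertices and edges.
    Otherwise, \SSP{} parameterized by $\dF+k+\ell$ is WK[1]-hard.
  \item If some path is not in~$\F$, then \SSP{} has a problem kernel of size polynomial in $\dF+\ell$.
    Otherwise, \SSP{} parameterized by $\dF+\ell$ is WK[1]-hard.
  \item \SSP{} parameterized by $\dF$ or by $\dF+k$ is WK[1]-hard.
  \end{enumerate}
\end{theorem}

\noindent
Part~(iii) follows directly from~\cite{BFT} and is listed to complete the picture.
Parts (i) and~(ii) are our contribution.

Section~\ref{sec:kl} proves part~(i).
The kernelization consists of three short rules and does not need to know a deletion set.
The main work is its analysis, which finds a subdivision of $D_h$ or~$S_h$ outside the deletion set whenever too many vertices survive.
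Among the classes covered are the outerplanar graphs, the $K_{2,r}$-minor-free graphs, and the graphs whose blocks have bounded pathwidth.
We also show that the degree of the size polynomial has to depend on~$\F$ unless \collapse.

Section~\ref{sec:l} proves part~(ii).
As special cases of our lower bounds, \SSP{} is WK[1]-hard for $\fvs+\ell$ and for $\tw+k+\ell$.
This is evidence against polynomial-size Turing kernels, which the cross compositions in~\cite{BFT} do not provide.

\subsection{Related work}

The closest work is that of van Bevern et al.~\cite{BFT}.
Their kernel for $\fvs+k+\ell$ has $O(\fvs\cdot(k+\ell)^2)$ vertices.
It forbids vertices of high degree, as we do, and then prunes leaves and shortens paths in the forest.
We use their treewidth algorithm as a subroutine.
Our hardness proofs adopt three of their devices: binary codes for the vertices of a clique, long paths that are forced into the solution by being adjacent to~$s$, and a hub that lets the solution skip part of a path.
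Two opposing binary trees, as in~$D_h$, already occur in a composition of Luckow and Fluschnik~\cite{LF}.

Hanaka and Tsuru~\cite{HT} recently gave algorithms for \SSP{} parameterized by cliquewidth, neighborhood diversity, and twin cover number.
The kernelization results they survey are still those of~\cite{BFT}, and we are not aware of later ones.

Chechik et al.~\cite{CJPP} and Fomin et al.~\cite{FGKK} studied paths with a small \emph{closed} neighborhood.
For that objective, one can restrict attention to induced paths~\cite{FGKK}.
This fails for \SSP, since a detour may absorb more neighbors than it creates.
Controlling such detours is the central difficulty of our kernel.

Bougeret, Jansen, and Sau~\cite{BJS} characterized the minor-closed classes~$\F$ for which \textsc{Vertex Cover} has a kernel of size polynomial in~$\dF$, and their result is the model for our question.
Greilhuber and Sharma~\cite{GS} study a dividing line of this kind for \textsc{Component Order Connectivity}.
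Our two obstructions resemble the two unavoidable minors of 2-connected graphs of large pathwidth, namely apex forests and outerplanar graphs, established by Dang and Thomas~\cite{DT} and by Huynh et al.~\cite{HJMW}.
That theorem does not give our boundary, however, since the outerplanar graphs lie on its positive side.

\section{Preliminaries}

We follow the textbooks~\cite{Die,CFK}. Logarithms have base two.

\subsection{Graph theory}

Graphs are finite, simple, and undirected, and paths do not repeat vertices.
We write $uv$ for the edge $\{u,v\}$ and $N_G(U)$ for the set of vertices outside~$U$ with a neighbor in~$U$.
For a path~$P$, we denote its subpath between $u$ and~$v$ by $P[u,v]$.
``Disjoint'' means vertex-disjoint.
A graph is a \emph{topological minor} of~$G$ if $G$ contains a subdivision of it as a subgraph.
A class is \emph{infinite} if it contains arbitrarily large graphs.

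The graphs $D_h$ and $S_h$ are planar, have treewidth at most two, and have maximum degree at most three.
A graph of maximum degree three is a minor of~$G$ if and only if it is a topological minor of~$G$~\cite{Die}.
Since excluding a planar minor bounds the treewidth, we have the following.

\begin{proposition}[Robertson and Seymour~\cite{RS}]
  \label{prop:grid}
  For every~$h$, there is a~$w$ such that all graphs without a subdivision of~$D_h$ have treewidth at most~$w$.
\end{proposition}

\subsection{Problem kernels and WK[1]-hardness}

A \emph{kernelization} maps an instance with parameter~$\pi$ in polynomial time to an equivalent instance, the \emph{problem kernel}, whose size is bounded by a function of~$\pi$.
A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction whose output parameter is polynomially bounded in its input parameter.
A problem is \emph{WK[1]-hard} if there is a polynomial parameter transformation to it from the following problem, parameterized by $\kappa\log n$~\cite{HKSWW}.

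\begin{problem}[\textsc{Multicolored Clique}]\leavevmode\\
  \emph{Instance:} An $n$-vertex graph whose vertices are partitioned into $\kappa$~color classes.\\
  \emph{Question:} Is there a clique with one vertex of each color?
\end{problem}

\noindent
A WK[1]-hard problem has no polynomial-size kernel unless \collapse.
Hermelin et al.~\cite{HKSWW} conjecture that it has no polynomial-size Turing kernel either.
All our transformations produce a suitable deletion set along with the instance, so the lower bounds hold even if such a set is given.

\subsection{Known results on \SSP}

We may assume $k,\ell\le|V|$.
We use two results of van Bevern et al.

\begin{proposition}[\cite{BFT}]
  \label{prop:tw}
  \SSP{} can be solved in $2^{O(\tw)}\cdot n^{O(1)}$ time on $n$-vertex graphs of treewidth~$\tw$.
\end{proposition}

\begin{proposition}[\cite{BFT}]
  \label{prop:vc}
  \SSP{} parameterized by $\vc+k$ is WK[1]-hard.
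\end{proposition}

\section{Parameterizing by deletion distance, length, and neighborhood size}
\label{sec:kl}

This section treats the parameter $\dF+k+\ell$.
The kernel is in Section~\ref{sec:kernel}, and the matching lower bounds are in Section~\ref{sec:hard}.

\subsection{Efficient data reduction}
\label{sec:kernel}

Let $\F_h$ be the class of graphs that contain neither a subdivision of~$D_h$ nor a subdivision of~$S_h$.

\begin{theorem}
  \label{thm:kernel}
  For every~$h$, there is a constant~$\gamma$ such that \SSPlong{} has a problem kernel with $O((\delta_{\F_h}+1)\cdot(k+\ell)^\gamma)$ vertices and edges.
\end{theorem}

\noindent
Throughout Section~\ref{sec:kernel}, we fix~$h$, take $w$ from Proposition~\ref{prop:grid}, and let $p:=k+\ell\ge2$.

The proof has four steps.
We first give rules that exclude vertices from being used by the solution.
We then introduce $r$-switches, which generalize both $D_r$ and~$S_r$.
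The third step is the heart of the proof: once the rules no longer apply, a long chain of $r$-switches forces an $(r+1)$-switch.
The fourth step uses this inductively to find an $r$-switch in every vertex set that avoids the deletion set and is much larger than its neighborhood.

\subsubsection{The reduction rules}

We maintain a set~$Z$ of \emph{active} vertices, initially $Z=V$, and write $H:=G[Z]$.
Neighbors of a solution are always counted in~$G$.
Deactivating a vertex is \emph{correct} if it preserves the existence of a solution that uses only active vertices.

\begin{rrule}
  \label{rr:degree}
  Deactivate a vertex of degree at least~$p$ in~$G$.
\end{rrule}

\begin{rrule}
  \label{rr:far}
  Deactivate a vertex that lies on no $s$-$t$-path in~$H$ with at most $k$~vertices.
\end{rrule}

\noindent
The third rule removes detours that cannot pay off.

\begin{definition}[pieces and passages]
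  A \emph{piece} with \emph{terminals} $u\ne v$ is the vertex set~$C$ of a connected component of $H-\{u,v\}$ such that $s,t\notin C$ and $\tw(H[C])\le w$.
  A \emph{passage} of~$C$ is a $u$-$v$-path~$B$ in $H[C\cup\{u,v\}]$, possibly the single edge~$uv$.
  Its \emph{cost} is $\cost(B):=|N_H(V(B))\cap C|$.
\end{definition}

\noindent
Consider a path~$P$ in~$H$ whose ends lie outside a piece~$C$.
If $P$ meets~$C$ or uses the edge~$uv$, then $P[u,v]$ is a passage that contains all vertices of~$P$ in~$C$.
Its cost is the number of neighbors of~$P$ in~$C$.

\begin{rrule}
  \label{rr:shortcut}
  Let $C$ be a piece and $B_0$ a passage of~$C$ with at most three vertices such that no passage with at most $k$~vertices has smaller cost.
  If $z\in C\setminus V(B_0)$ and every passage through~$z$ contains all of~$V(B_0)$, then deactivate~$z$.
\end{rrule}

\begin{lemma}
  \label{lem:rules}
  Reduction Rules \ref{rr:degree}, \ref{rr:far}, and~\ref{rr:shortcut} are correct and can be applied exhaustively in polynomial time.
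\end{lemma}

\begin{proof}
  A vertex of a solution has at most $k-1$ neighbors on the solution and at most $\ell$ off it.
  Thus, Reduction Rule~\ref{rr:degree} is correct, and so is, trivially, Reduction Rule~\ref{rr:far}.

  For Reduction Rule~\ref{rr:shortcut}, let $P$ be a solution in~$H$ that contains~$z$.
  Then $B:=P[u,v]$ is a passage through~$z$ with at most $k$~vertices.
  Hence, $V(B_0)\subseteq V(B)$ and $\cost(B_0)\le\cost(B)$.
  Replacing $B$ by~$B_0$ gives an $s$-$t$-path~$P'$ with $V(P')\subseteq V(P)\setminus\{z\}$ and $V(P)\setminus V(P')\subseteq C$.
  Every neighbor of~$P'$ in $V\setminus C$ is therefore a neighbor of~$P$.
  Within~$C$, the two paths have $\cost(B_0)$ and $\cost(B)$ neighbors, respectively.
  Thus, $P'$ is a solution that avoids~$z$.

  Each application deactivates a vertex, so it suffices to test applicability in polynomial time.
  For Reduction Rule~\ref{rr:far}, this is a minimum-cost flow computation with unit vertex capacities.
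  For Reduction Rule~\ref{rr:shortcut}, we try all choices of $u,v,C,B_0$, and~$z$.
  Since $w$ is a constant, we can test $\tw(H[C])\le w$ in linear time~\cite{Bod}.
  Asking for a cheaper passage with at most $k$~vertices is trivial if $\cost(B_0)=0$.
  Otherwise, it is an \SSP{} instance of treewidth at most $w+2$, to which Proposition~\ref{prop:tw} applies.
  The condition on~$z$ always holds if $B_0$ is an edge.
  Otherwise, a flow computation decides whether some passage through~$z$ avoids the middle vertex of~$B_0$.
\end{proof}

\noindent
If $Z$ becomes empty, then we have a no-instance.
From now on, $H$ is \emph{reduced}, that is, $Z\ne\emptyset$ and no rule applies.
In particular, $H$ has maximum degree at most~$p$, and each of its vertices lies on an $s$-$t$-path in~$H$ with at most $p$~vertices.
Hence, $H$ is connected.
Until the proof of Theorem~\ref{thm:kernel}, all neighborhoods are taken in~$H$.

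\subsubsection{Switches}

Switches arise from Definition~\ref{def:DS} by mixing the two recursions and allowing subdivisions.

\begin{definition}[switch]
  \label{def:switch}
  A \emph{$0$-switch} with ends $x,y$ is an $x$-$y$-path, possibly a single vertex.
  An \emph{$(r+1)$-switch} with ends $x,y$ is built from four disjoint graphs: an $x$-$a$-path and a $b$-$y$-path, each possibly a single vertex, and two $r$-switches with ends $u,v$ and $u',v'$.
  To these, one adds either
  \begin{itemize}
  \item[(D)] the edges $au,au',vb,v'b$, or
  \item[(S)] the edges $au,vu',v'b$ and an $a$-$b$-path that has at least one inner vertex and whose inner vertices are new.
  \end{itemize}
\end{definition}

\noindent
The definition is symmetric in the two ends.
By induction, every vertex of a switch lies on a path between its ends within the switch.
Prolonging an $r$-switch at its ends by two paths, called \emph{legs}, gives an $r$-switch again.
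We call it an \emph{extension}.
The next lemma is the usual Ramsey argument for two-colored binary trees.

\begin{lemma}
  \label{lem:ramsey}
  Every $2h$-switch contains a subdivision of $D_h$ or of~$S_h$.
\end{lemma}

\begin{proof}
  It suffices to show that every $(i+j)$-switch contains, with the same ends, an $i$-switch built only by~(D) or a $j$-switch built only by~(S).
  We use induction on $i+j$.
  If $i=0$ or $j=0$, then any path between the ends will do.

  Otherwise, suppose that the last step is~(D), and apply the hypothesis for $(i-1,j)$ to the two constituent switches.
  If one of them contains a $j$-switch built by~(S), then we extend it.
  If not, both contain $(i-1)$-switches built by~(D), which the last step combines into an $i$-switch.
  If the last step is~(S), then we argue in the same way with $(i,j-1)$; here, an extension runs through the other constituent.
\end{proof}

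\subsubsection{Long chains of switches}

A \emph{chain} of $r$-switches is a graph~$T$ consisting of disjoint $r$-switches $Q_1,\dots,Q_L$, its \emph{cells}, and of an edge from the second end of~$Q_i$ to the first end of~$Q_{i+1}$ for each $i<L$.
Its \emph{ends} are the first end of~$Q_1$ and the second end of~$Q_L$.
A \emph{portal} of a set $W\subseteq Z$ is a vertex of~$W$ with a neighbor in $Z\setminus W$.

\begin{proposition}
  \label{prop:chain}
  Let $W\subseteq Z\setminus\{s,t\}$ have at most $\rho$~portals and satisfy $\tw(H[W])\le w$.
  Let $T$ be a subgraph of~$H[W]$ that is a chain of $r$-switches $Q_1,\dots,Q_L$ with ends $x,y$, where $x$ is a portal.
  Suppose that each cell~$Q_i$ is met by an $x$-$y$-path~$P_i$ in~$H[W]$ with at most $\sigma$~vertices.
  If $L>200\rho p^2\sigma^2$, then $H[W]$ contains an $(r+1)$-switch with ends $x,y$.
\end{proposition}

\noindent
We prove the contrapositive.
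Thus, in Lemmas \ref{lem:jump} to~\ref{lem:clean}, we are in the setting of Proposition~\ref{prop:chain} and \emph{assume that $H[W]$ contains no $(r+1)$-switch with ends $x,y$}.
We will see that edges between distant cells then give separators of size two, so that Reduction Rule~\ref{rr:shortcut} comes into play.

\paragraph{Routes and jumps.}
For $z\in V(Q_i)$, let $\iota(z):=i$.
A \emph{route} is an $x$-$y$-path in~$T$.
Every route traverses the cells in order, and every vertex of~$T$ lies on a route.
A \emph{joint} is a vertex that lies on all routes; for example, the ends of cells are joints.
If $u$ is a joint and $z\ne u$ is in~$T$, then $z$ cannot precede~$u$ on one route and follow it on another, since this would give a route avoiding~$u$.
We accordingly write $z<u$ or $z>u$.
For joints $u<v$, let
\[
  T(u,v):=\{z\in V(T)\mid u<z<v\}\qquad\text{and}\qquad T[u,v]:=T(u,v)\cup\{u,v\}.
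\]
If $T(u,v)=\emptyset$, then $uv$ is an edge of~$T$, and we write $v=u^+$ and $u=v^-$.

A \emph{jump} is a path in~$H[W]$ with two distinct ends in~$T$ and no inner vertex in~$T$.
In particular, every edge of~$H$ between vertices of~$T$ is a jump.
The \emph{span} of a jump with ends $u,v$ is $|\iota(u)-\iota(v)|$.
Edges of~$T$ have span at most one.

\paragraph{Bypasses.}
Let $\Gamma$ be an $x$-$y$-path in~$H[W]$ that traverses two consecutive cells $Q_i,Q_{i+1}$ as a route does, in either direction, and does not meet them otherwise.
A \emph{bypass} of these cells for~$\Gamma$ is a path in~$H[W]$ that has an inner vertex, avoids both cells, and meets~$\Gamma$ exactly in its two ends, one before and one after the two cells.
Together with $\Gamma$, $Q_i$, and~$Q_{i+1}$, a bypass forms an $(r+1)$-switch with ends $x,y$ by operation~(S).
By our assumption, \emph{there are no bypasses}.

\begin{lemma}
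  \label{lem:jump}
  Every jump of span at least three is an edge between two joints.
\end{lemma}

\begin{proof}
  Let the jump join $Q_i$ to~$Q_j$, where $j\ge i+3$, and let $\Gamma$ be any route.
  Prolong the jump within the connected graphs $Q_i$ and~$Q_j$ until it first reaches~$\Gamma$ on either side.
  If the resulting path had an inner vertex, then it would be a bypass of $Q_{i+1},Q_{i+2}$ for~$\Gamma$.
  Thus, the jump is an edge with both ends on~$\Gamma$.
  Since $\Gamma$ was arbitrary, both ends are joints.
\end{proof}

\noindent
A jump \emph{crosses} an edge~$ac$ between joints $a<c$ if it joins $T(a,c)$ to $V(T)\setminus T[a,c]$.

\begin{lemma}
  \label{lem:cross}
  Let $ac$ with $a<c$ be an edge of span at least five.
  Every jump that crosses~$ac$ is an edge $a^+c^+$ or an edge $a^-c^-$.
  In the first case, all jumps between $a$ and~$a^+$ and all jumps between $c$ and~$c^+$ are edges.
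  In the second case, the same holds with $a^-$ and~$c^-$.
\end{lemma}

\begin{proof}
  Let $R$ be a crossing jump with ends $b\in T(a,c)$ and~$d$.
  By the symmetry between $x$ and~$y$, assume $d>c$.
  Splicing two routes at~$c$ gives a route~$\Gamma$ that visits $a,b,c,d$ in this order.

  Suppose $\iota(b)\ge\iota(a)+3$, and consider the $x$-$y$-path formed by $\Gamma[x,b]$, $R$, and $\Gamma[d,y]$.
  For this path, the edge~$ac$ followed by $\Gamma[c,d]$ is a bypass of $Q_{\iota(a)+1},Q_{\iota(a)+2}$, with inner vertex~$c$.
  Hence, $\iota(b)\le\iota(a)+2$, and thus $\iota(d)\ge\iota(c)\ge\iota(b)+3$.
  By Lemma~\ref{lem:jump}, $R$ is the edge~$bd$, and $b$ and~$d$ are joints.

  Now let $\Gamma'$ be the $x$-$y$-path that follows $\Gamma[x,a]$, takes~$ac$, follows $\Gamma$ backwards from $c$ to~$b$, takes~$bd$, and follows $\Gamma[d,y]$.
  It visits $a$ and~$c$ before the cells $Q_{\iota(b)+1},Q_{\iota(b)+2}$, and $b$ and~$d$ after them.
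  It stays within~$V(T)$ and avoids $T(a,b)$ and $T(c,d)$.
  Thus, an $a$-$b$-path or $c$-$d$-path that is a jump or part of a route cannot have an inner vertex, since it would be a bypass for~$\Gamma'$.
  This gives $b=a^+$, $d=c^+$, and the claim about jumps.
\end{proof}

\noindent
Call a pair $u<v$ of joints \emph{closed} if no jump joins $T(u,v)$ to $V(T)\setminus T[u,v]$.
Let $C(u,v)$ consist of $T(u,v)$ and of the vertices of all components of $H[W]-V(T)$ that have a neighbor in $T(u,v)$.
Note that $x,y\notin C(u,v)$.
If the pair is closed, then $C(u,v)$ has no neighbors in~$W$ other than $u$ and~$v$.
Call an edge between vertices of~$T$ \emph{long} if its span is at least six.

\begin{lemma}
  \label{lem:types}
  Every long edge~$e$ is of one of the following two types.
  \begin{enumerate}[(i)]
  \item It is \emph{plain}: its ends form a closed pair.
  \item It is \emph{twisted}: there are joints $a<b<c<d$ with $b=a^+$ and $d=c^+$ such that $ac$ and~$bd$ are edges, $e$ is one of them, the pairs $a,d$ and $b,c$ are closed, and all jumps between $a$ and~$b$ or between $c$ and~$d$ are edges.
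  \end{enumerate}
\end{lemma}

\begin{proof}
  If no jump crosses~$e$, then $e$ is plain.
  Otherwise, Lemma~\ref{lem:cross} gives $a,b,c,d$ with all properties in~(ii) except for closedness.
  Since $\iota(c)-\iota(b)\ge5$, Lemma~\ref{lem:cross} applies to both $ac$ and~$bd$.
  Thus, only $bd$ and $a^-c^-$ can cross~$ac$, and only $ac$ and $b^+d^+$ can cross~$bd$.
  An edge $a^-c^-$ would also cross~$bd$, and an edge $b^+d^+$ would also cross~$ac$, so neither exists.
  Hence, $ac$ and~$bd$ are crossed only by each other.
  A jump violating the closedness of $a,d$ or of $b,c$ would differ from both $ac$ and~$bd$, but would cross one of them.
\end{proof}

\noindent
For a long edge~$e$, let $u_e<v_e$ be its ends if it is plain, and let $u_e:=a$ and $v_e:=d$ if it is twisted.
Put $C_e:=C(u_e,v_e)$.
The set $T(u_e,v_e)$ contains a joint, to which each of its vertices is connected along a route.
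Hence, $H[C_e]$ is connected.
We call $e$ \emph{clean} if $C_e$ contains no portal of~$W$.
In this case, $C_e$ is a piece with terminals $u_e,v_e$.

The following lemma is the only place where we use Reduction Rule~\ref{rr:shortcut}.
Its idea is that a clean long edge can be traded for a short detour that saves a neighbor, and that there are only few neighbors to save.

\begin{lemma}
  \label{lem:clean}
  Every clean long edge has span at most $20p^2$.
\end{lemma}

\begin{proof}
  Let $e$ be a clean long edge.
  Among all passages of~$C_e$, of any length, choose~$B$ to minimize
  \[
    \Phi(B):=|V(B)|+k\cdot\cost(B)
  \]
  and, subject to this, the number of long edges on~$B$.
  There is a passage with at most three vertices, namely $e$ in the plain case and $(a,c,d)$ in the twisted case.
  Its cost is at most~$3p$.
  Therefore,
  \[
    |V(B)|\le\Phi(B)\le3+3kp\le4p^2.
  \]
  We show that $B$ has no long edge.
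  By Lemma~\ref{lem:jump}, $B$ is then a concatenation of fewer than $4p^2$ jumps of span at most five.
  This gives $\iota(v_e)-\iota(u_e)\le20p^2$ and proves the lemma.

  Suppose that $B$ contains a long edge~$f$.
  Both ends of~$f$ lie in $T[u_e,v_e]$.
  If $f$ is twisted, then the edge crossing it has an end in $T(u_e,v_e)$, so its other end lies in $T[u_e,v_e]$ by closedness.
  In either case, $u_f,v_f\in T[u_e,v_e]$ and thus $C_f\subseteq C_e$.
  Hence, $C_f$ is a piece that contains neither end of~$B$, and $B_0:=B[u_f,v_f]$ is a passage of~$C_f$ that contains~$f$.
  We claim that
  \begin{itemize}
  \item[$(*)$] $B_0$ has at most three vertices, and there is a vertex $z\in C_f\setminus V(B_0)$ such that every passage of~$C_f$ through~$z$ contains~$V(B_0)$.
  \end{itemize}

  If $f$ is plain, then $B_0=f$, and every $z\in C_f$ qualifies.
  So let $f$ be twisted, and now let $a,b,c,d$ denote the joints belonging to~$f$.
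  By symmetry, assume $f=ac$.
  Then $B_0$ is an $a$-$d$-path starting with~$ac$.
  Since the pair $b,c$ is closed, the last vertex of~$T$ on~$B_0$ before~$d$ is not in $T(b,c)$.
  It is therefore $b$ or~$c$.
  If it is~$b$, then $B_0$ ends with the edge~$bd$ by Lemma~\ref{lem:jump}.
  Replacing $ac$ and~$bd$ by $ab$ and~$cd$ then turns $B$ into a passage with the same vertex set and fewer long edges, contrary to its choice.
  So it is~$c$, and $B_0=(a,c,d)$ because all jumps between $c$ and~$d$ are edges.
  Take any $z\in T(b,c)$.
  Since the pair $b,c$ is closed, every passage of~$C_f$ through~$z$ contains~$c$.
  This proves~$(*)$.

  Since Reduction Rule~\ref{rr:shortcut} does not apply, $(*)$ implies that $C_f$ has a passage~$B_1$ with at most $k$~vertices that is cheaper than~$B_0$.
  Replace $B_0$ by~$B_1$ in~$B$.
  The result is a passage of~$C_e$ with at most $k-2$ more vertices and with fewer neighbors in~$C_f$.
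  Its neighbors outside~$C_f$ are those of~$B$, since $N(C_f)\subseteq\{u_f,v_f\}$ and both terminals stay on the path.
  Thus, $\Phi$ decreases, a contradiction.
\end{proof}

\noindent
It remains to deal with the long edges that are not clean.
They may have a large span, but they have few distinct ends.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
  We assign \emph{anchors} to portals.
  A portal in~$T$ is its own anchor.
  For any other portal, we choose as its anchor a vertex of~$T$ adjacent to its component of $H[W]-V(T)$, if there is one.
  Let $I$ be the set of cell indices that differ by at most two from $\iota(z)$ for some anchor~$z$, and let
  \[
    Y:=V(T)\cap\bigcup_{i\in I}V(P_i).
  \]
  Then $|Y|\le5\rho\sigma$.
  Moreover, $I\ne\emptyset$ because $x$ is a portal, and hence $x\in Y$.

  Let $e$ be a long edge that is not clean.
  Then $C_e$ contains a portal, which has an anchor in $T[u_e,v_e]$ by closedness.
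  Thus, some $i\in I$ satisfies $\iota(u_e)+2\le i\le\iota(v_e)-2$.
  The cell~$Q_i$ lies in $T(u_e,v_e)$ and, if $e$ is twisted, even in $T(b,c)$.
  An $x$-$y$-path in~$H[W]$ that meets $C(u,v)$ for a closed pair $u,v$ contains both $u$ and~$v$.
  Hence, $P_i$ contains $u_e$ and~$v_e$, and also $b$ and~$c$ in the twisted case.
  It follows that both ends of~$e$ are in~$Y$.

  Now let $j\in\{1,\dots,L\}$ be arbitrary.
  Follow $P_j$ from~$x$ to a vertex of~$Q_j$, and consider the part from the last visit to~$Y$ onwards.
  It consists of at most $\sigma-1$ jumps, and all long edges among them are clean.
  By Lemmas \ref{lem:jump} and~\ref{lem:clean}, each of these jumps has span at most $20p^2$.
  Hence, $|j-\iota(z)|\le20p^2(\sigma-1)$ for some $z\in Y$.
  We conclude that
  \[
    L\le|Y|\cdot\bigl(40p^2(\sigma-1)+1\bigr)\le200\rho p^2\sigma^2.\qedhere
  \]
\end{proof}

\subsubsection{Bounding the number of active vertices}

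We now find switches by induction on~$r$.
To assemble many of them into a chain, we need them to interfere little with each other.
We therefore also keep track of their size.

\begin{proposition}
  \label{prop:size}
  For every $r\ge0$, there is an integer~$\gamma_r$, depending only on $r$ and~$w$, with the following property.
  If $C\subseteq Z\setminus\{s,t\}$ satisfies $\tw(H[C])\le w$ and $|C|>p^{\gamma_r}|N(C)|$, then $H[C]$ contains an $r$-switch that has an extension in~$H$ with ends $s,t$ and at most $p^{\gamma_r}$ vertices.
\end{proposition}

\begin{proof}
  For $r=0$, take $\gamma_0:=1$ and any vertex of~$C$; the extension exists by Reduction Rule~\ref{rr:far}.
  Assume the statement for~$r$, and put
  \begin{align*}
    \sigma&:=p^{\gamma_r}, & \beta&:=2(w+2)p, & \rho&:=\beta p^2,\\
    L&:=200\rho p^2\sigma^2+1, & M&:=\rho^2(2\sigma+1)L, & q&:=\beta(\sigma+1)(\beta p+M\sigma).
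  \end{align*}
  These are polynomials in~$p$, so we can choose $\gamma_{r+1}$ with $p^{\gamma_{r+1}}\ge q+\beta p$ for all $p\ge2$.
  Let $C$ satisfy the hypothesis for $r+1$.
  In particular, $|C|>q|N(C)|$.

  \medskip\noindent\emph{Step 1: a small region with few portals.}
  There is a set $Y\subseteq C$ with $|Y|\le(w+1)|C|/q$ such that all components of $H[C]-Y$ have at most $q$~vertices.
  This is standard: in a rooted tree decomposition of width at most~$w$, repeatedly take a lowest node whose subtree holds more than $q$~remaining vertices, add its bag to~$Y$, and discard all vertices of the subtree.

  The components of $H[C]-Y$ have at least $|C|/2$ vertices in total.
  By the degree bound, the sizes of their neighborhoods sum to at most $p(|Y|+|N(C)|)\le\beta|C|/(2q)$.
  Thus, the vertex set~$C'$ of some component satisfies $|N(C')|\le\beta|C'|/q$.
  Since $H$ is connected and $s\notin C'$, we have $N(C')\ne\emptyset$.
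  Therefore,
  \[
    q/\beta\le|C'|\le q\qquad\text{and}\qquad|N(C')|\le\beta.
  \]
  Through each vertex of~$N(C')$, choose an $s$-$t$-path in~$H$ with at most $p$~vertices.
  Let $A$ be the union of their vertex sets, and let $W:=C'\setminus A$.
  Then $|A|\le\beta p$ and $N(W)\subseteq A$.
  Hence, $W$ has at most $\rho$~portals.

  Any two distinct vertices $x',y'\in A$ are linked to $\{s,t\}$ by two disjoint paths in~$H[A]$.
  Indeed, for each vertex~$z$, one of $x',y'$ differs from~$z$.
  That vertex splits an $s$-$t$-path in~$H[A]$ into two parts, one of which avoids~$z$.
  So no single vertex separates $\{x',y'\}$ from $\{s,t\}$, and Menger's theorem applies.

  \medskip\noindent\emph{Step 2: many switches that do not interfere.}
  We greedily choose disjoint $r$-switches $F_1,\dots,F_M$ in~$H[W]$, each having an extension with ends $s,t$ and at most $\sigma$~vertices.
  After $j<M$ choices, the set~$W_j$ of vertices of~$W$ outside $F_1,\dots,F_j$ satisfies $|N(W_j)|\le\beta p+j\sigma$ and
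  \[
    |W_j|\ge q/\beta-\beta p-j\sigma>\sigma(\beta p+j\sigma).
  \]
  Thus, the induction hypothesis supplies the next switch.

  Cut both legs of the extension of~$F_i$ just before they first leave~$W$.
  This gives an extension~$F_i'$ of~$F_i$ in~$H[W]$ whose ends are portals.
  The two vertices that follow them on the legs are distinct and lie in~$A$.
  At least $M/\rho^2=(2\sigma+1)L$ of the~$F_i'$ have the same ends $x,y$.
  Fix distinct $x',y'\in A$ adjacent to $x$ and~$y$, respectively.

  Among these indices, say that $i\ne j$ \emph{conflict} if $F_i'$ meets~$F_j$ or $F_j'$ meets~$F_i$.
  Each $F_i'$ meets at most $\sigma$ of the~$F_j$.
  Thus, every subgraph of the conflict graph has average degree at most~$2\sigma$, and the conflict graph is $(2\sigma+1)$-colorable.
  After renumbering, no two of the indices $1,\dots,L$ conflict.
  Since $L\ge2$, neither $x$ nor~$y$ lies in any of $F_1,\dots,F_L$, and $x\ne y$.

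  It now suffices to find an $(r+1)$-switch in~$H[W]$ with ends $x,y$.
  By Step~1, such a switch extends via $xx'$, $yy'$, and~$H[A]$ to one with ends $s,t$ and at most $|W|+|A|\le q+\beta p$ vertices.

  \medskip\noindent\emph{Step 3: building a chain.}
  For $j=1,\dots,L$, we construct a subgraph~$T_j$ of $F_1'\cup\dots\cup F_j'$ that arises from an $x$-$y$-path by substituting $F_1,\dots,F_j$, in some order and orientation, for $j$ of its inner vertices.
  We start with $T_1:=F_1'$.
  Given~$T_{j-1}$, which is disjoint from~$F_j$, follow the two legs of~$F_j'$ from~$F_j$ until they first meet~$T_{j-1}$.
  They do so in distinct vertices $a,b$ outside $F_1,\dots,F_{j-1}$.
  If some $F_i$ lies between $a$ and~$b$ in~$T_{j-1}$, then operation~(D) combines extensions of $F_i$ and~$F_j$ into an $(r+1)$-switch with ends $x,y$, and we are done.
  Otherwise, we obtain~$T_j$ by replacing the $a$-$b$-path of~$T_{j-1}$ by~$F_j$ and the two parts of its legs.

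  The graph~$T_L$ is a chain with ends $x,y$ whose cells are extensions of $F_1,\dots,F_L$.
  Each $F_i'$ contains an $x$-$y$-path with at most $\sigma$~vertices that meets~$F_i$.
  Proposition~\ref{prop:chain} yields the required $(r+1)$-switch.
\end{proof}

\noindent
We can now put the kernel together.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
  Apply the three rules exhaustively.
  If $Z=\emptyset$, return a trivial no-instance.
  Otherwise, let $G'$ consist of the vertices in $Z\cup N_G(Z)$, all edges of~$G$ with an end in~$Z$, and $\ell+1$ new degree-one neighbors for each vertex of~$N_G(Z)$.
  Return $(G',s,t,k,\ell)$.
  No solution in~$G'$ leaves~$Z$, and a path within~$Z$ has the same neighbors in $G$ and~$G'$.
  By Lemma~\ref{lem:rules}, the output is equivalent to the input and is computed in polynomial time.
  It has $O(p^2|Z|)$ vertices and edges.

  To bound~$|Z|$, let $X\subseteq V$ be such that $|X|=\delta_{\F_h}(G)$ and $G-X\in\F_h$.
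  Put $C:=Z\setminus(X\cup\{s,t\})$.
  The graph~$H[C]$ has treewidth at most~$w$ by Proposition~\ref{prop:grid}, and it has no $2h$-switch by Lemma~\ref{lem:ramsey}.
  Since $|N_H(C)|\le|X|+2$, Proposition~\ref{prop:size} gives $|C|\le p^{\gamma_{2h}}(|X|+2)$.
  The theorem follows with $\gamma:=\gamma_{2h}+2$.
\end{proof}

\begin{corollary}
  For each constant~$r$, \SSP{} has a problem kernel with $(\dF+1)\cdot(k+\ell)^{O(1)}$ vertices and edges if $\F$ is the class of outerplanar graphs, of $K_{2,r}$-minor-free graphs, or of graphs whose blocks have pathwidth at most~$r$.
\end{corollary}

\begin{proof}
  In $D_h$ or~$S_h$, take a nested sequence of copies of the graphs with indices $h,h-1,\dots,1$.
  Their first ends and their second ends lie on two disjoint paths.
  Each level provides a separate connection with an inner vertex between these paths: through an unused constituent in~$D_h$, and through the shunt in~$S_h$.
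  So both graphs have a $K_{2,h}$-minor.
  Outerplanar graphs have no $K_{2,3}$-minor.
  Finally, $D_h$ and~$S_h$ are 2-connected for $h\ge1$ and contain a subdivision of the complete binary tree of height~$h$, whose pathwidth grows with~$h$.
  Thus, each listed class is contained in some~$\F_h$.
\end{proof}

\subsection{Limits of data reduction}
\label{sec:hard}

We now show that each of the two families is an obstruction on its own.

\begin{theorem}
  \label{thm:hard}
  Let $\F$ be closed under subgraphs and contain all~$D_h$ or all~$S_h$.
  Then \SSPlong{} parameterized by $\dF+k+\ell$ is WK[1]-hard.
\end{theorem}

\noindent
In all our reductions, a solution first chooses a truth assignment and then traverses a graph that verifies it.
The first part is always the same.
It forces long paths into the solution in the manner of~\cite{BFT}.

\begin{construction}
  \label{con:frame}
  We are given $m$~Boolean variables, an integer $M\ge1$, and a graph~$K$, the \emph{verifier}, with two distinguished vertices $s'$ and~$t$.
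  Let
  \[
    \ell:=(m+1)M-1\qquad\text{and}\qquad k_0:=1+m+(m+1)(\ell+3).
  \]
  Add to~$K$ a vertex~$s$ and disjoint paths $A_0,\dots,A_m$ with $\ell+3$ vertices each.
  Make $s$ adjacent to all vertices of these paths, and $s'$ adjacent to the last vertex of~$A_m$.
  For each of the two literals~$\lambda$ of the $i$-th variable, add a vertex~$y_\lambda$ adjacent to the last vertex of~$A_{i-1}$ and the first vertex of~$A_i$.
  Also add a set~$U_\lambda$ of $M$~vertices, each adjacent to~$y_\lambda$ and to $\ell+1$ new vertices of degree one.

  Each application specifies~$k$ and some further edges, which join vertices of~$K$ to vertices~$y_\lambda$ or to sets~$U_\lambda$.
  To \emph{label} a vertex of~$K$ by~$\lambda$ means to make it adjacent to all of~$U_\lambda$.
  We call the resulting graph~$G$.
\end{construction}

\noindent
Let $X_0$ consist of~$s$, the paths~$A_i$, the vertices~$y_\lambda$, and the sets~$U_\lambda$.
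Then $G-X_0$ is~$K$ together with isolated vertices, and $|X_0|+k_0+\ell\in O(m^2M)$.

Given an assignment with true literals $\lambda_1,\dots,\lambda_m$ and an $s'$-$t$-path~$B$ in~$K$, the \emph{canonical path} is
\[
  s,\ A_0,\ y_{\lambda_1},\ A_1,\ \dots,\ y_{\lambda_m},\ A_m,\ B.
\]
It has $k_0+|V(B)|$ vertices.
If all labels on~$B$ are true, then it has exactly $mM+m$ neighbors outside~$K$.
In this case, it respects the bound~$\ell$ as long as it has at most $M-m-1$ neighbors in~$K$.

\begin{lemma}
  \label{lem:frame}
  Every $s$-$t$-path~$P$ in~$G$ with at most $\ell$~neighbors arises from a canonical path by omitting fewer than $M$~initial vertices of~$A_0$.
  Moreover, all labels on~$P$ are true, and $P$ has fewer than $M$~neighbors in~$K$.
\end{lemma}

\begin{proof}
  The path~$P$ avoids all sets~$U_\lambda$ because of their degree-one neighbors.
  It contains an inner vertex of each~$A_i$, since all $\ell+1$ of them are adjacent to~$s$.
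  The inner vertices of~$A_0$ are separated from~$t$ by $s$ and the last vertex of~$A_0$.
  Thus, $P$ starts with $s$ and a final segment of~$A_0$, and it uses no other edge at~$s$.
  Consequently, each of $A_1,\dots,A_m$ is a subpath of~$P$.
  For each $i\ge1$, the last vertex of~$A_{i-1}$ and the first vertex of~$A_i$ must each be adjacent on~$P$ to a vertex~$y_\lambda$ of the $i$-th variable.

  If $P$ contains~$y_\lambda$ or a vertex labeled~$\lambda$, then all of~$U_\lambda$ neighbors~$P$.
  Since $\ell<(m+1)M$, this happens for at most $m$~literals, hence for exactly one literal of each variable.
  These literals form the assignment, and all labels on~$P$ are among them.
  It follows that $P$ runs through $A_1,\dots,A_m$ in order, enters~$K$ at~$s'$, and stays in~$K$.
  Besides the $mM$ neighbors in the sets~$U_\lambda$, it has at most $M-1$ neighbors.
  These include the omitted vertices of~$A_0$ and its neighbors in~$K$.
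\end{proof}

\noindent
We view \textsc{Multicolored Clique} as a system of \emph{tables}.
We may assume that $\kappa\ge2$, that there is an edge between any two color classes, and, by adding isolated vertices, that all classes have the same size $\tilde n\ge2$, a power of two.
We encode the vertex chosen in each class by $\log\tilde n$ variables, which makes $m:=\kappa\log\tilde n$ variables in total.
Each of the $q:=\binom\kappa2$ pairs of classes gives a table on its $h:=2\log\tilde n$ variables.
The \emph{rows} of the table are those strings in $\{0,1\}^h$ that encode edges.
There is a multicolored clique if and only if some assignment \emph{satisfies} all tables, that is, restricts to a row of each.
Note that $m,q,h$ are polynomial in $\kappa\log n$ and that $2^h$ is polynomial in~$n$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  For each table, we build a labeled gadget with two ends that has the following property for every assignment.
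  If the assignment satisfies the table, then there is a path between the ends that has at most $5h+4$ vertices and only true labels.
  Otherwise, every path between the ends carries a false label.

  \medskip\noindent\emph{The gadget if $\F$ contains all $D_h$.}
  Take $D_h$ and identify its $2^h$ copies of~$D_0$ with the strings in $\{0,1\}^h$.
  Delete those that are not rows, and label each remaining one by the $h$~literals describing its row.
  Every path between the ends passes through exactly one row vertex, and each row vertex lies on such a path with $2h+1$ vertices.
  The property follows.

  \medskip\noindent\emph{The gadget if $\F$ contains all $S_h$.}
  Take $S_{h+1}$.
  Give it the empty string as \emph{address}, and give the two constituents of a copy with address~$\alpha$ the addresses $\alpha0$ and~$\alpha1$.
  Thus, the copies of~$S_1$ have the addresses in $\{0,1\}^h$.
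  Delete the outermost shunt.
  For $1\le i\le h$, label the shunt of each copy with address $\alpha_1\dots\alpha_i$ by the literal saying that the $i$-th variable of the table does \emph{not} have value~$\alpha_i$.
  In each copy of~$S_1$ whose address is not a row, delete the two copies of~$S_0$.

  Let an assignment restrict to $\alpha\in\{0,1\}^h$, and consider a path between the ends with only true labels.
  It cannot use the shunt of a copy whose address is a prefix of~$\alpha$.
  Yet a path that traverses a copy from end to end without its shunt traverses both of its constituents.
  By induction, the path traverses the copy with address~$\alpha$ and both copies of~$S_0$ in it.
  Thus, $\alpha$ is a row.
  Conversely, let $\alpha$ be a row.
  Take the path that avoids the shunts of the copies addressed by prefixes of~$\alpha$ and uses the shunts of their $h$~siblings.
  It has only true labels and $2(h+1)+2+3h=5h+4$ vertices.

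  \medskip\noindent\emph{The transformation.}
  Let $K$ consist of the $q$~gadgets, with an edge from the second end of each to the first end of the next.
  Let $s'$ and~$t$ be the two outer ends.
  Apply Construction~\ref{con:frame} with
  \[
    M:=m+3q(5h+4)+1\qquad\text{and}\qquad k:=k_0+q(5h+4).
  \]
  Since $K$ has maximum degree at most three, a satisfying assignment gives a canonical path that is a solution.
  Conversely, by Lemma~\ref{lem:frame}, a solution traverses every gadget using only true labels.
  Its assignment therefore satisfies all tables.

  Deleting $X_0$ and the ends of the gadgets leaves a subgraph of a disjoint union of copies of~$D_h$ or of~$S_{h+1}$, respectively.
  This is a subgraph of $D_{h'}$ or of~$S_{h'}$ for large~$h'$, and hence belongs to~$\F$.
  Thus, $\dF+k+\ell$ is polynomial in $\kappa\log n$.
  The construction takes polynomial time.
\end{proof}

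\noindent
For the class~$\F$ of graphs of treewidth at most two, we have $\tw\le\dF+2$.
So \SSP{} is also WK[1]-hard for $\tw+k+\ell$.
Construction~\ref{con:frame} further shows that no single exponent works for all~$h$ in Theorem~\ref{thm:kernel}.

\begin{proposition}
  \label{prop:exponent}
  For every $\gamma\ge1$, there is a minor-closed class~$\F$ that misses a path and for which \SSP{} has no problem kernel of size $O((\dF+k+\ell)^\gamma)$ unless \collapse.
\end{proposition}

\begin{proof}
  We use two results from Dell and Marx~\cite{DM}.
  First, for fixed $g\ge3$, one can map $\tau$~instances of size~$\mu$ of the NP-hard \textsc{Perfect $g$-Dimensional Matching} problem in polynomial time to a $g$-uniform hypergraph with $n\le\tau^{1/g}\mu^{O(1)}$ vertices that has a perfect matching if and only if one of the instances does.
  Second, if the OR of an NP-hard problem reduces in this way to instances with parameter at most $\tau^{1/g'}\mu^{O(1)}$, then the target problem has no kernel whose size is a polynomial of degree less than~$g'$ unless \collapse.
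  Fix an integer $g>5\gamma$.
  It suffices to transform the hypergraph into an equivalent \SSP{} instance with $\dF+k+\ell\in O(n^5)$.

  We may assume that $q:=n/g$ is an integer.
  Give each hypergraph vertex $\lceil\log n\rceil$ variables encoding a number, so that $m=n\lceil\log n\rceil$.
  For each $j\in\{1,\dots,q\}$, build a gadget from two complete $n$-ary trees of height~$g$ by identifying corresponding leaves.
  Its ends are the roots.
  Keep one leaf for each hyperedge, and label it by the literals saying that all vertices of this hyperedge have number~$j$.
  Delete the other leaves.
  Join the gadgets in series as before, and put $M:=m+q(2g+1)(n+1)+1$ and $k:=k_0+q(2g+1)$.

  The verifier has maximum degree at most $n+1$.
  As in the previous proof, there is a solution if and only if, under some assignment, each number $j\le q$ is carried by all vertices of some hyperedge.
  This is the case if and only if there is a perfect matching.

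  Deleting the two roots splits a gadget into subgraphs of gadgets of height $g-1$.
  By induction, a path in a gadget has at most $2\cdot3^g-1$ vertices.
  Let $\F$ be the class of graphs without a path on $2\cdot3^g$ vertices.
  Deleting $X_0$ and all roots leaves a graph in~$\F$.
  Thus, $\dF+k+\ell\in O(m^2M)\subseteq O(n^5)$.
\end{proof}

\section{Parameterizing by deletion distance and neighborhood size}
\label{sec:l}

We now drop~$k$ from the parameter.
Long paths in~$\F$ then become the only obstruction.

\subsection{Efficient data reduction}

\begin{theorem}
  \label{thm:kernel-l}
  Let $\F$ be closed under subgraphs and miss some path.
  Then \SSPlong{} has a problem kernel of size polynomial in $\dF+\ell$.
\end{theorem}

\begin{proof}
  Suppose that $\F$ misses the path on $\eta$~vertices.
  Greedily compute a maximal family of disjoint $\eta$-vertex paths in~$G$, and let $Y$ be the union of their vertex sets.
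  Every deletion set meets each of these paths, so $|Y|\le\eta\,\dF$.
  Since $G-Y$ has no $\eta$-vertex path, each path in~$G$ has at most $\eta(|Y|+1)$ vertices.
  We can therefore lower~$k$ to at most $\eta(|Y|+1)\in O(\dF+1)$.
  Both $D_\eta$ and~$S_\eta$ contain an $\eta$-vertex path, so $\F\subseteq\F_\eta$.
  It remains to apply Theorem~\ref{thm:kernel}.
\end{proof}

\subsection{Limits of data reduction}

\begin{theorem}
  \label{thm:hard-l}
  Let $\F$ be closed under subgraphs and contain all paths.
  Then \SSPlong{} parameterized by $\dF+\ell$ is WK[1]-hard.
\end{theorem}

\noindent
In the cross composition for $\fvs+\ell$ in~\cite{BFT}, a hub lets the solution skip one segment of a long path and thereby select an input instance.
We use one hub for each table and let it select a row.

\begin{construction}
  \label{con:hub}
  Take the $q$~tables of Section~\ref{sec:hard}, each on $h\ge2$ of the $m$~variables, and let $M:=m+2q+1$.
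  For the $j$-th table, build a path, its \emph{spine}, in which single \emph{separator} vertices alternate with \emph{segments} of $hM$ vertices.
  The spine begins and ends with a separator and has one segment for each row.
  Let $\nu_j$ be its number of vertices.
  Add a \emph{hub} adjacent to all separators of the spine.

  The verifier~$K$ consists of these gadgets, with an edge from the last vertex of each spine to the first vertex of the next.
  Its outer ends are $s'$ and~$t$.
  Apply Construction~\ref{con:frame} without labels.
  In the segment of each row, reserve $M$~vertices for each of the $h$~literals~$\lambda$ describing the row, and make them adjacent to~$y_{\neg\lambda}$.
  Finally, let
  \[
    k:=k_0+\sum_{j=1}^q(\nu_j-hM+1).
  \]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:hard-l}]
  Construction~\ref{con:hub} takes polynomial time.
  Deleting $X_0$ and the hubs leaves a disjoint union of paths, which belongs to~$\F$.
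  Thus, $\dF+\ell$ is polynomial in $\kappa\log n$.
  We show that there is a satisfying assignment if and only if there is a solution.

  ($\Rightarrow$)
  Follow each spine, but use its hub to skip the segment of the row chosen by the assignment.
  The resulting canonical path has exactly $k$~vertices.
  It contains all of~$K$ except for the skipped segments.
  The vertices~$y_{\neg\lambda}$ adjacent to a skipped segment belong to false literals and are not on the path.
  Hence, only the first and the last vertex of a skipped segment neighbor the path.
  This makes $2q=M-m-1$ neighbors in~$K$, so the path is a solution.

  ($\Leftarrow$)
  A solution~$P$ has the form given in Lemma~\ref{lem:frame} and thus determines an assignment.
  In each gadget, $P$ either follows the whole spine or uses the hub once to skip some consecutive segments.
  If the row of a skipped segment disagreed with the assignment, then $M$~vertices of the segment would be adjacent to a vertex~$y_{\neg\lambda}$ on~$P$.
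  Lemma~\ref{lem:frame} excludes this.
  Since the rows of a table are distinct, $P$ skips at most one segment in each gadget.
  If it skipped none in some gadget, then it would have at least
  \[
    k-(M-1)+(hM-1)>k
  \]
  vertices.
  So $P$ skips a segment in every gadget, and the assignment satisfies all tables.
\end{proof}

\noindent
This completes the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i) If $D_h,S_h\notin\F$, then $\F\subseteq\F_h$ and $\delta_{\F_h}\le\dF$, so Theorem~\ref{thm:kernel} applies.
  Otherwise, $\F$ contains infinitely many~$D_h$ or infinitely many~$S_h$.
  Each of these graphs is a subgraph of the next one in its family.
  Hence, $\F$ contains one of the families entirely, and Theorem~\ref{thm:hard} applies.

  (ii) This follows from Theorems \ref{thm:kernel-l} and~\ref{thm:hard-l}.

  (iii) Since $\F$ is infinite and closed under subgraphs, it contains all edgeless graphs.
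  Thus, $\dF\le\vc$, and Proposition~\ref{prop:vc} applies.
\end{proof}

\section{Conclusion}

Unless \collapse, Theorem~\ref{thm:main} decides the existence of polynomial-size kernels for \SSP{} for the vertex deletion distance to every infinite minor-closed class, combined with $k$ and~$\ell$ in any way.
The boundary is sensitive to subdivisions: outerplanar graphs permit a polynomial-size kernel, whereas their subdivisions do not.
The reason is that a chord touches no additional vertex of the deletion set, while a subdivided chord can.

We have not optimized the kernel size.
The exponent~$\gamma$ given by our analysis grows exponentially with~$h$, and Proposition~\ref{prop:exponent} only shows that it cannot be bounded.
For forests, the tailored kernel of van Bevern et al.~\cite{BFT} has the better size bound.
It would be interesting to find the best exponent for outerplanar graphs, and to obtain a similar classification for the \emph{edge} deletion distance, which would extend their kernel for the feedback edge number.

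\end{document}
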